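\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Finite Branch-and-Cut for Games with Continuous Coupling]{Finite Branch-and-Cut for Approximate Equilibria of Mixed-Integer Generalized Nash Games with Continuous Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a mixed-integer generalized Nash game, an arbitrarily small change of the rivals' continuous variables can make a deviation infeasible. The set of approximate equilibria then need not be closed, and the known termination guarantees for branch-and-cut (B\&C) methods do not apply. We give a B\&C method that terminates finitely whenever the data are continuous, the variables are bounded, and each player's constraints are convex in her own continuous variables. It needs no integrality condition, no constraint qualification, and no convexity of the costs. For any $\eps>0$, it returns an $(\alpha,\beta+\eps)$-equilibrium or proves that no $(\alpha,\beta)$-equilibrium exists. The order of our bound on the number of cuts is optimal. One can take $\eps=0$ for several large classes, including bounded linear-quadratic games and games with convex analytic data. Finally, we show that finite termination is impossible in general if either the tolerance or the convexity of the constraints is dropped.
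\end{abstract}

\keywords{Generalized Nash equilibrium problems, Mixed-integer games, Approximate equilibria, Branch-and-cut, Finite termination}
\subjclass[2020]{90C11, 90C34, 90C57, 91-08}
\maketitle

\section{Introduction}

Producers in an energy market decide which units to run and how much to produce, and they compete for shared network capacity. Situations like this lead to generalized Nash equilibrium problems (GNEPs) with integer and continuous variables, in which a player's feasible set depends on the continuous decisions of her rivals. Such games often have no equilibrium. One therefore asks for an $(\alpha,\beta)$-Nash equilibrium ($(\alpha,\beta)$-NE), in which no player's cost exceeds $\alpha_i$ times her best-response value plus $\beta_i$, or for a proof that there is none.

\citet{DHSSb} developed a branch-and-cut (B\&C) method for this task. For GNEPs, they obtain cuts if the constraints are affine and satisfy an integrality condition and if the costs are, among other things, convex in the rivals' strategies. They prove finite termination if every player has finitely many best-response sets and no strategy set depends on the rivals' continuous variables. These hypotheses exclude a shared capacity on continuous quantities. They also exclude most games with strictly convex costs, whose best responses typically vary continuously. We remove these hypotheses and show where finite termination becomes impossible.

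\subsection{Our Contributions}

We assume continuous data and bounded variables. As in the cited paper, subproblems are solved to global optimality in exact arithmetic.

\medskip
\paragraph{\textbf{Finite Termination}}
Suppose that each player's constraints are convex in her own continuous variables, or that she has only finitely many distinct strategy sets. The dependence on all other variables and the form of the costs are arbitrary. For every $\eps>0$, our method stops with an $(\alpha,\beta+\eps)$-NE or proves that no $(\alpha,\beta)$-NE exists (Theorem~\ref{thm:main}). Neither answer involves a feasibility tolerance. For a player with $l$ continuous variables and convex constraints, the number of cuts is $O(\eps^{-l})$ for Lipschitz costs, $O(\eps^{-l/2})$ for smooth costs, and independent of $\eps$ for convex costs. It follows that, for every $\alpha$, existence can be decided exactly for all $\beta$ outside a null set (Corollary~\ref{cor:best}).

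\medskip
\paragraph{\textbf{Exact Termination}}
We can take $\eps=0$ for all $(\alpha,\beta)$ in several cases (Theorem~\ref{thm:exact}). They include convex analytic constraints with convex differentiable costs, and affine constraints with concave or arbitrary quadratic costs. The termination theorem of \citet{DHSSb} also extends to GNEPs with arbitrary coupling.

\medskip
\paragraph{\textbf{Linear Node Problems}}
Our node problems are nonconvex in general. For affine constraints, we give a finite variant whose node problems are linear programs (Theorem~\ref{thm:lp}). It needs neither the integrality condition nor any convexity of the costs.

\medskip
\paragraph{\textbf{Sharpness}}
The exponents $l$ and $l/2$ are optimal (Theorem~\ref{thm:lower}). Ideally, one would have an exact finite method for all games with continuous data. We prove that there is none. The tolerance is necessary already for linear costs and convex $C^\infty$ constraints (Theorem~\ref{thm:borel}), in contrast to the analytic case. With one nonconvex Lipschitz coupling constraint, no method built on global optimization subproblems in the function values succeeds even with a tolerance (Theorem~\ref{thm:oracle}).

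\subsection{Related Work}

The closest works are \citet{DHSSb} and its predecessor for exact equilibria \citep{DHSSa}, which has the same restrictions on finite termination. We follow their algorithmic outline. \citet{DHSSc} give a finite method for games with fixed polyhedral constraints and costs that are linear in each player's own variables. They also show that linear-quadratic games may have only irrational equilibria, so exact methods cannot rely on rational linear programs alone. For pure integer games, \citet{DS} use best-response inequalities, and \citet{Hao} extend them to shared constraints by switching an inequality off when its deviation is infeasible. Our simplest cuts are of this conditional kind. For fixed strategy sets, \citet{Harwood} adapt the method of \citet{BF} and obtain termination with a tolerance, so the qualitative part of Theorem~\ref{thm:main} is known in that case. \citet{HP} extend this approach to normalized equilibria, which form a subset of the equilibria of a GNEP.

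Several of our tools come from bilevel and semi-infinite optimization. \citet{ZA} and \citet{Yue} add one block of optimality conditions per integer response in linear bilevel problems. \citet{KQR} handle continuous linking variables in such problems by parametric integer programming. \citet{Diehl} lift convex lower-level problems by duality, and \citet{FS} convexify nonconvex ones. Deviations that move with the rivals' variables appear in \citet{Djelassi} and \citet{NTZ}. Lemma~\ref{lem:closed} rests on optimality conditions without constraint qualification \citep{AK,BBZ,BW}. The idea of writing all reduction steps as one system is taken from \citet{Ramana}.

\section{Problem Statement}

Let $N=\{1,\dots,n\}$ be the set of players. A strategy of player~$i$ is a pair $y=(z,w)\in Z_i\times Q_i$. Here $Z_i$ is the set of integer points of a compact box, and $Q_i\subset\R^{l_i}$ is a compact box with nonempty interior and Euclidean diameter $D_i$. (If $l_i=0$, then $Q_i$ is a point.) Given the rivals' strategies $x_{-i}$, she minimizes $\pi_i(y,x_{-i})$ over
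\[
X_i(x_{-i})=\{y\in Z_i\times Q_i: g_i(y,x_{-i})\le0\},
\]
where $g_i$ has $m_i\ge1$ components. The set of feasible profiles is $W=\{x: x_i\in X_i(x_{-i})\text{ for all }i\}$. Dropping the integrality constraints gives the set $\hat W$.

Throughout, $W\neq\emptyset$ and all $\pi_i$ and $g_i$ are continuous on the whole space. (\citet{DHSSb} allow certain semicontinuous costs, which we do not cover.) For $x\in W$, the best-response value
\[
\Phi_i(x_{-i})=\min\{\pi_i(y,x_{-i}): y\in X_i(x_{-i})\}
\]
is attained. For $\alpha\in(0,\infty)^N$ and $\beta\in\R^N$, a profile $x\in W$ is an \emph{$(\alpha,\beta)$-NE} if
\[
\pi_i(x)\le\alpha_i\Phi_i(x_{-i})+\beta_i\quad\text{for all }i\in N.
\]
Factors $\alpha_i<1$ are allowed, so the usual convention for negative costs is included. Scalars are added to $\beta$ componentwise.

We say that $\pi_i$ or $g_i$ has a property \emph{in $w$} if each of its components has this property as a function of $w\in\R^{l_i}$, for all $z\in Z_i$ and $x\in\hat W$. Being $C^1$ in $w$ includes that the gradient in $w$ is jointly continuous in $(w,x)$.

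\begin{assumption}\label{ass}
Every player~$i$ satisfies one of the following conditions.
\begin{enumerate}
\item[(C)] The function $g_i$ is convex in $w$. In this case, we set $\kappa_i=1$.
\item[(F)] The family $\{X_i(x_{-i}): x\in W\}$ has a finite number $\kappa_i$ of members.
\end{enumerate}
\end{assumption}

Condition~(C) holds for all affine constraints. Condition~(F) holds whenever $g_i$ does not involve the rivals' continuous variables, and in particular for standard Nash games.

\section{The Algorithm}

With continuous coupling, ordinary cuts may fail to exist.

\begin{example}\label{ex}
Player~1 chooses $x_1\in\{0,1\}$ with $x_1\le x_2$ at cost $1-x_1$. Player~2 chooses $x_2\in[0,1]$ at cost~$0$. The profile $(0,s)$ is an exact equilibrium for every $s<1$, with $\Phi=\pi=(1,0)$. The limit $(0,1)$ is not an equilibrium. Hence no cut that defines a closed set, and in particular no intersection cut, removes the limit of these profiles and values while keeping all equilibria.
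\end{example}

We therefore allow strict inequalities, and also auxiliary variables. Fix $(\alpha,\beta)$ and a tolerance $\eps\ge0$, and put
\[
\eta_i(x)=\frac{\pi_i(x)-\beta_i-\eps/2}{\alpha_i},\qquad \gamma_i=\frac{\eps}{2\alpha_i}.
\]
For $x\in W$, we then have
\begin{align}
\pi_i(x)\le\alpha_i\Phi_i(x_{-i})+\beta_i&\implies \eta_i(x)\le\Phi_i(x_{-i})-\gamma_i,\label{eq:eq}\\
\pi_i(x)>\alpha_i\Phi_i(x_{-i})+\beta_i+\eps&\implies \eta_i(x)>\Phi_i(x_{-i})+\gamma_i.\label{eq:rej}
\end{align}

\begin{definition}
A \emph{lifted cut} consists of a nonempty compact set $\Omega$ in a Euclidean space and continuous functions $e$ (vector-valued) and $c$ (scalar) on $\hat W\times\R\times\Omega$. A pair $(x,\eta)$ \emph{satisfies} the cut if
\[
e(x,\eta,\omega)\le0\quad\text{and}\quad c(x,\eta,\omega)>0\quad\text{for some }\omega\in\Omega.
\]
The cut is \emph{valid for player~$i$} if $(x,\eta_i(x))$ satisfies it for every $(\alpha,\beta)$-NE~$x$.
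\end{definition}

The disjunction of two lifted cuts is again a lifted cut. To see this, take $\Omega=\Omega_1\times\Omega_2\times[0,1]^2$, $e=(\theta_1e_1,\theta_2e_2)$, and $c=\theta_1c_1+\theta_2c_2$.

We keep a global pool $C$ of cuts, where cut $k$ belongs to player $i_k$. If $B_t$ denotes the branching constraints of node~$t$, its node problem is
\begin{equation}\tag{$\mathcal R_t$}\label{node}
\begin{aligned}
\min_{x,\lambda,\omega}\quad&\lambda\\
\text{s.t.}\quad&x\in\hat W\cap B_t,\quad\lambda\in[-1,0],\\
&\omega_k\in\Omega_k,\quad e_k(x,\eta_{i_k}(x),\omega_k)\le0,\quad \lambda+c_k(x,\eta_{i_k}(x),\omega_k)\ge0,\quad k\in C.
\end{aligned}
\end{equation}
Its feasible set is compact. Its optimal value is negative if and only if some $x\in\hat W\cap B_t$ satisfies all cuts. Accordingly, Algorithm~\ref{alg} also prunes nodes of value zero.

\begin{algorithm}
\caption{Processing Node~$t$}\label{alg}
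\begin{algorithmic}[1]
\State Solve \eqref{node}.\label{l:solve}
\If{it is infeasible or has optimal value $0$}
\State Prune the node.
\ElsIf{the computed profile $x^*$ is not in $W$}
\State Branch on a fractional integer variable.
\Else
\State Compute a best response to $x^*$ for every player.
\If{$x^*$ is an $(\alpha,\beta+\eps)$-NE}
\State Return $x^*$ and stop the method.
\Else
\State Choose $i$ with $\pi_i(x^*)>\alpha_i\Phi_i(x^*_{-i})+\beta_i+\eps$.
\State Add a valid cut for player $i$ to $C$ and go to Line~\ref{l:solve}.\label{l:cut}
\EndIf
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:correct}
If the method adds only finitely many cuts, then it terminates. If it terminates without returning a profile, then no $(\alpha,\beta)$-NE exists.
\end{theorem}

\begin{proof}
The integer variables are bounded, so there are finitely many nodes. A node problem is solved again only after a cut has been added. This proves the first claim. An $(\alpha,\beta)$-NE always satisfies the branching constraints of some leaf, and it satisfies all cuts. The problem of this leaf has a negative optimal value, so the leaf is not pruned.
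\end{proof}

\section{Cuts and Finite Termination}

\subsection{Cuts from Deviation Models}

Each of our cuts rules out a whole family of deviations.

\begin{definition}
A \emph{model} $M$ for player~$i$ consists of a compact box $Q\subset\R^l$ with nonempty interior, where $l\ge0$, and continuous functions $f_0,\dots,f_m$ on $\R^l\times\hat W$ such that
\[
\varphi_M(x):=\min\{f_0(w,x): w\in Q,\ f_j(w,x)\le0\text{ for }j=1,\dots,m\}\ \ge\ \Phi_i(x_{-i})
\]
for all $x\in W$. Here $\min\emptyset=+\infty$. The model is \emph{convex} if all $f_j(\cdot,x)$ are convex.
\end{definition}

By \eqref{eq:eq}, the condition $\eta\le\varphi_M(x)$ is valid, and so is $\eta<\varphi_M(x)$ if $\eps>0$. We use the strict condition for $\eps>0$ and the weak one for $\eps=0$. The next two lemmas write these conditions as explicit lifted cuts. Neither assumes a constraint qualification.

\begin{lemma}\label{lem:open}
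For every convex model, the condition $\eta<\varphi_M(x)$ is a lifted cut. It has $(l+1)^2+1$ auxiliary variables and uses only values of the functions $f_j$.
\end{lemma}

\begin{proof}
Fix $(x,\eta)$ and let $f(w)=\max\{f_0(w,x)-\eta,f_1(w,x),\dots,f_m(w,x)\}$. This function is convex, and $\eta<\varphi_M(x)$ holds if and only if $\min_Q f>0$. Let $D$ be the diameter of $Q$ and let $\mathbf e_k$ be the unit vectors. For $u\in Q$ and $s\in[0,1]$, put
\[
d_k^+=f(u+s\mathbf e_k)-f(u),\qquad d_k^-=f(u)-f(u-s\mathbf e_k),
\]
and define the affine function
\[
A_{u,s}(w)=sf(u)+\sum_{k=1}^l\bigl(d_k^+(w_k-u_k)-D(d_k^+-d_k^-)\bigr).
\]
Every subgradient $\xi$ of $f$ at $u$ satisfies $d_k^-\le s\xi_k\le d_k^+$. Hence, for $w\in Q$,
\begin{equation}\label{eq:minor}
A_{u,s}(w)\le sf(u)+s\xi^\top(w-u)\le sf(w).
\end{equation}
The auxiliary variables are $s\in[0,1]$, points $u^0,\dots,u^l\in Q$, and a vector $\theta$ in the unit simplex of $\R^{l+1}$. We take $e=0$ and
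\[
c=\min_{w\in Q}\sum_{p=0}^l\theta_pA_{u^p,s}(w).
\]
As the minimum of an affine function over a box, $c$ has a closed form and is continuous in all variables. If $c>0$, then $\min_Qf>0$ by \eqref{eq:minor}.

Conversely, let $\min_Qf>0$. The points $u\in Q$ at which $f$ is differentiable are dense in $Q$, and the gradients at these points are bounded. Thus every $w\in Q$ satisfies $T_u(w)>0$ for one of the tangents $T_u(w)=f(u)+\nabla f(u)^\top(w-u)$. In other words, the compact convex sets $\{w\in Q:T_u(w)\le0\}$ have no common point. By Helly's theorem, there are $u^0,\dots,u^l$ with $\min_Q\max_pT_{u^p}>0$. By the minimax theorem, $\min_Q\sum_p\theta_pT_{u^p}>0$ for some $\theta$. Finally, $A_{u^p,s}/s$ converges to $T_{u^p}$ uniformly on $Q$ as $s\downarrow0$. Hence $c>0$ for small $s>0$.
\end{proof}

\begin{remark}
If the $f_j$ are $C^1$ in $w$, there is a simpler cut. Replace $f_0$ by $f_0-\eta$, let $u\in Q$, let $\mu$ range over the unit simplex of $\R^{m+1}$, and put
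\[
c=\min_{w\in Q}\sum_{j=0}^m\mu_j\bigl(f_j(u,x)+\nabla_wf_j(u,x)^\top(w-u)\bigr).
\]
Convexity gives $c\le\min_Qf$, with equality at a saddle point of $\sum_j\mu_jf_j(u,x)$.
\end{remark}

\begin{lemma}\label{lem:closed}
Let $M$ be a convex model such that $f_0,\dots,f_m$ are $C^1$ in $w$ and $f_1,\dots,f_m$ are real analytic in $w$. Then $\eta\le\varphi_M(x)$ is a lifted cut whose number of auxiliary variables is polynomial in $l$ and $m$.
\end{lemma}

\begin{proof}
We include the inequalities that define $Q$ among $f_1,\dots,f_m$ and suppress $x$. Let $F=\{w:f_j(w)\le0,\ j=1,\dots,m\}$. The proof of Lemma~\ref{lem:open}, applied to $f=\max_{j\ge1}f_j$, shows that $F=\emptyset$ is a lifted cut. It remains to express the alternative that $F\ne\emptyset$ and $\eta\le\min_Ff_0$.

We use points $u,v^{jk}\in Q$ for $1\le j\le m$ and $1\le k\le l$. For each round $r=0,\dots,m$, we use multipliers $\mu^r\in[0,1]^{m+1}$ and $\nu^r\in[-1,1]^{m\times l}$. For all $r$, we impose
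\begin{gather}
f_0(u)\ge\eta,\qquad f_j(u)\le0,\qquad\mu^r_jf_j(u)=0\qquad(j=1,\dots,m),\label{eq:compl}\\
\sum_{j=0}^m\mu^r_j\nabla f_j(u)=\sum_{j=1}^m\Bigl(\sum_{q<r}\mu^q_j\Bigr)\sum_{k=1}^l\nu^r_{jk}\nabla f_j(v^{jk}),\label{eq:stat}
\end{gather}
and we set $c=\sum_r\mu^r_0$.

Suppose that this system has a solution with $c>0$. Then $u\in F$. Let $\bar r$ be the first round with $\mu_0^{\bar r}>0$. Take any $w\in F$ and put $d=w-u$. If $j\ge1$ and $\mu_j^r>0$, then $f_j(u)=0$, so
\begin{equation}\label{eq:sign}
\nabla f_j(u)^\top d\le f_j(w)\le0.
\end{equation}
We claim that $\nabla f_j(v)^\top d=0$ for all $v\in\R^l$ whenever $\mu_j^r>0$ for some $r<\bar r$. We argue by induction on $r$. By the induction hypothesis, the right-hand side of \eqref{eq:stat} is orthogonal to $d$. Since $\mu_0^r=0$, inequality \eqref{eq:sign} forces $\nabla f_j(u)^\top d=0$ for each $j$ with $\mu_j^r>0$. On the segment $[u,w]$, such an $f_j$ is nonnegative by convexity and nonpositive by feasibility. Being analytic, it vanishes on the entire line through $u$ and $w$. Therefore
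\[
0=f_j(u+sd)\ge f_j(v)+\nabla f_j(v)^\top(u-v)+s\nabla f_j(v)^\top d\quad\text{for all }s\in\R,
\]
which proves the claim. Multiplying \eqref{eq:stat} for $r=\bar r$ by $d$ and using \eqref{eq:sign} now gives $\nabla f_0(u)^\top d\ge0$. Hence $f_0(w)\ge f_0(u)\ge\eta$.

Conversely, let $u$ minimize $f_0$ over $F$, with $f_0(u)\ge\eta$. Choose $v^{j1},\dots,v^{jl}$ such that the gradients of $f_j$ at these points span $V_j=\operatorname{span}\{\nabla f_j(v):v\in Q\}$. If $d\perp V_j$, then the analytic function $v\mapsto\nabla f_j(v)^\top d$ vanishes on $Q$ and hence everywhere. So $f_j$ is constant along $d$.

Suppose that the rounds before $r$ have been constructed. Let $P$ be the set of $j\ge1$ with $\sum_{q<r}\mu_j^q>0$, and let $V=\sum_{j\in P}V_j$. The constraints in $P$ hold on all of $u+V^\perp$. Thus $u$ minimizes $f_0$ on $u+V^\perp$ subject to the other constraints. The Fritz John conditions give a nonzero $\mu^r\ge0$ that vanishes on $P$, satisfies \eqref{eq:compl}, and has $\sum_j\mu_j^r\nabla f_j(u)\in V$. We can therefore choose $\nu^r$ such that \eqref{eq:stat} holds, and then scale $(\mu^r,\nu^r)$ into its bounds. If $\mu_0^r>0$, we set all later multipliers to zero and are done. Otherwise $P$ grows strictly, which can happen at most $m$ times.
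\end{proof}

A \emph{cut rule} for player~$i$ assigns a model and a label to each $x^*\in W$ together with the chosen best response $y^*$. We call the rule \emph{$K$-finite} if it uses at most $K$ labels and if the model $M$ of $(x^*,y^*)$ satisfies
\begin{equation}\label{eq:label}
\varphi_M(x')\le\Phi_i(x'_{-i})+\gamma_i
\end{equation}
for every pair $(x',y')$ with the same label as $(x^*,y^*)$.

\begin{lemma}\label{lem:count}
Under a $K$-finite rule, the method adds at most $K$ cuts for player~$i$.
\end{lemma}

\begin{proof}
Suppose that a cut is added at $(x^*,y^*)$, and a later one at a pair $(x',y')$ with the same label. The profile $x'$ solves a node problem with negative value, so it satisfies the earlier cut. With \eqref{eq:label}, this gives $\eta_i(x')\le\Phi_i(x'_{-i})+\gamma_i$, which contradicts \eqref{eq:rej}.
\end{proof}

We use two kinds of models for a best response $y^*=(z^*,w^*)$.
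\begin{itemize}
\item The \emph{point model} has $l=0$, $f_0=\pi_i(y^*,x_{-i})$, and $f_j=g_{i,j}(y^*,x_{-i})$. It is always convex.
\item A \emph{slice model} has $Q=Q_i$ and $f_j(w,x)=g_{i,j}(z^*,w,x_{-i})$ for $j\ge1$. Its objective is any continuous $f_0$ with $f_0(w,x)\ge\pi_i(z^*,w,x_{-i})$ on $Q_i\times W$.
\end{itemize}

\subsection{Termination with a Tolerance}

Let $\eps>0$. Since $\pi_i$ is bounded and uniformly continuous on compact sets, there is $L_i>0$ with
\begin{equation}\label{eq:L}
|\pi_i(z,w,x_{-i})-\pi_i(z,w',x_{-i})|\le\gamma_i/4+L_i\norm{w-w'}
\end{equation}
for all $z\in Z_i$, $w,w'\in Q_i$, and $x\in W$. If $\pi_i$ is Lipschitz in $w$, its Lipschitz constant works for every $\eps$. Below, a power with exponent $l_i=0$ equals~$1$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and let $\eps>0$. With the cuts constructed in the proof, the method terminates. It returns an $(\alpha,\beta+\eps)$-NE or proves that no $(\alpha,\beta)$-NE exists. The number of cuts for player~$i$ is at most
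\[
\kappa_i\,|Z_i|\,\bigl\lceil8\alpha_iL_iD_i/\eps\bigr\rceil^{l_i}.
\]
If the player satisfies (C), this bound can be replaced by
\begin{enumerate}[label=(\roman*)]
\item $|Z_i|\,\lceil D_i\sqrt{2\alpha_iH_i/\eps}\,\rceil^{l_i}$ if $\pi_i$ is $C^1$ in $w$ and its gradient is $H_i$-Lipschitz in $w\in Q_i$, where $H_i>0$;
\item $|Z_i|$ if $\pi_i$ is convex in $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:correct} and Lemmas~\ref{lem:open} and~\ref{lem:count}, it suffices to give $K$-finite rules with convex models, where $K$ is the stated bound. For $\rho>0$, partition $Q_i$ into $\lceil D_i/\rho\rceil^{l_i}$ cells of diameter at most $\rho$.

Assume (C), and let $\rho=\gamma_i/(4L_i)$. The label of $(x^*,y^*)$ consists of $z^*$ and the cell of $w^*$. We use the slice model with
\[
f_0(w,x)=\pi_i(y^*,x_{-i})+\gamma_i/4+L_i\norm{w-w^*}.
\]
This model is convex, and \eqref{eq:L} gives
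\[
0\le f_0(w,x)-\pi_i(z^*,w,x_{-i})\le\gamma_i/2+2L_i\norm{w-w^*}.
\]
Let $(x',y')$ have the same label, so that $y'=(z^*,w')$ with $\norm{w'-w^*}\le\rho$. The model retains the player's exact constraints, so $w'$ is feasible for it at $x'$. Hence
\[
\varphi_M(x')\le f_0(w',x')\le\pi_i(y',x'_{-i})+\gamma_i=\Phi_i(x'_{-i})+\gamma_i,
\]
which is \eqref{eq:label}.

For (i), we use
\[
f_0(w,x)=\pi_i(y^*,x_{-i})+\nabla_w\pi_i(y^*,x_{-i})^\top(w-w^*)+\tfrac{H_i}{2}\norm{w-w^*}^2.
\]
On $Q_i$, this exceeds the cost by an amount between $0$ and $H_i\norm{w-w^*}^2$. The same argument thus works with $\rho=\sqrt{\gamma_i/H_i}$. For (ii), we use the cost itself as $f_0$ and $z^*$ as the label.

Now assume (F), and let $\rho=\gamma_i/(4L_i)$ again. We use the point model. The label consists of the set $X_i(x^*_{-i})$, the vector $z^*$, and the cell of $w^*$. If $(x',y')$ has the same label, then $y^*\in X_i(x'_{-i})$. By \eqref{eq:L}, we get $\varphi_M(x')=\pi_i(y^*,x'_{-i})\le\Phi_i(x'_{-i})+\gamma_i/2$.
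\end{proof}

\subsection{Exact Termination}

Assumption~\ref{ass} is not needed in the next theorem.

\begin{theorem}\label{thm:exact}
Let $\eps=0$. Suppose that every player~$i$ satisfies one of the following conditions, and let $K_i$ be the corresponding number.
\begin{enumerate}[label=(\alph*)]
\item The functions $\pi_i$ and $g_i$ are convex and $C^1$ in $w$, and $g_i$ is real analytic in $w$. Here $K_i=|Z_i|$.
\item We have $g_i(z,w,x_{-i})=A(z)w-b(z,x_{-i})$. The cost $\pi_i$ is concave in $w$, or it is quadratic in $w$ with a possibly indefinite Hessian that depends only on $z$. Here $K_i=2^{m_i+2l_i}|Z_i|$.
\item The functions $\pi_i$ and $g_i$ are polynomials of bounded degree in $w$. Here $K_i=|Z_i|$.
\item The player has a finite number $K_i$ of distinct best-response sets as $x$ ranges over $W$.
\end{enumerate}
Then, with the cuts constructed in the proof, the method adds at most $\sum_iK_i$ cuts. It returns an $(\alpha,\beta)$-NE or proves that none exists.
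\end{theorem}

\begin{proof}
In each case, we give a $K_i$-finite rule for which $\eta\le\varphi_M(x)$ is a lifted cut. Theorem~\ref{thm:correct} and Lemma~\ref{lem:count} then finish the proof.

(a) Use the slice model with the cost itself as $f_0$, and the label $z^*$. Then \eqref{eq:label} holds with $\gamma_i=0$, and Lemma~\ref{lem:closed} applies.

(b) Write the constraints for $z=z^*$, including those of $Q_i$, as $Aw\le b(x)$. In the concave case, choose the best response such that $w^*$ is a vertex of this polytope. Let $J$ be the set of rows that are active at $(w^*,x^*)$. The label is $(z^*,J)$. Let $A_J^+$ be the pseudoinverse of $A_J$, and let $\Pi=I-A_J^+A_J$ be the orthogonal projection onto $\ker A_J$. Put
\[
\sigma(w,x)=A_J^+b_J(x)+\Pi w.
\]
The model has $Q=Q_i$, the objective $f_0(w,x)=\pi_i(z^*,\sigma(w,x),x_{-i})$, and the constraints $A\sigma(w,x)\le b(x)$. Each of its feasible points yields a feasible deviation, so $\varphi_M\ge\Phi_i$. If $(x',y')$ has the same label, then $A_Jw'=b_J(x')$. Hence $\sigma(w',x')=w'$, and \eqref{eq:label} follows.

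The constraints of the model are affine in $w$. In the concave case, $\Pi=0$, so $f_0$ does not depend on $w$. In the quadratic case, $w^*$ is a local minimizer on $w^*+\ker A_J$. The Hessian is therefore positive semidefinite on $\ker A_J$, and $f_0(\cdot,x)$ is convex for every $x$. In both cases, Lemma~\ref{lem:closed} applies.

(c) Use the rule from (a). By interpolation, the coefficient vector $a(x)$ of the polynomials $f_j(\cdot,x)$ is continuous in $x$. Consider the set of pairs $(a,\eta)$ for which no $w\in Q_i$ satisfies $f_0(w)<\eta$ and $f_j(w)\le0$ for all $j\ge1$. By the Tarski--Seidenberg theorem, it is a finite union of sets $\{p=0,\ q_1>0,\dots,q_s>0\}$ with polynomials $p,q_1,\dots,q_s$; see \citet[Chapter~2]{BCR}. Each such set is a lifted cut with $e=(p,-p)$ and $c=\min_kq_k$, and so is their union.

(d) Use the point model, with the best-response set as the label. If $x'$ has the same label, then $y^*$ is a best response to $x'$, so $\varphi_M(x')=\Phi_i(x'_{-i})$. Lemma~\ref{lem:closed} applies with $l=0$.
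\end{proof}

Case~(b) covers the linear-quadratic games of \citet{DHSSc} with bounded variables. Case~(d) is the termination argument of \citet{DHSSb}, now without any restriction on the coupling. Case~(c) is classical quantifier elimination. Unlike those in the other cases, its cuts can be very large.

\subsection{Linear Node Problems}

For affine constraints, branching can replace the lifted cuts. We impose a strict branching constraint $a^\top x>a_0$ as $a^\top x+\lambda\ge a_0$. With $C=\emptyset$, Problem~\eqref{node} is then a linear program.

\begin{theorem}\label{thm:lp}
Let all $g_i$ be affine in the entire profile. Suppose that $\eps>0$, or that $\eps=0$ and all costs are affine. Then Line~\ref{l:cut} of Algorithm~\ref{alg} can be replaced by a branching step such that all node problems are linear programs and the method terminates. It returns an $(\alpha,\beta+\eps)$-NE or proves that no $(\alpha,\beta)$-NE exists.
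\end{theorem}

\begin{proof}
Let $(z^*,w^*)$ be the best response of the player~$i$ who rejects $x^*$. Write her constraints for $z=z^*$, including those of $Q_i$, as $Aw\le b(x)$ with $b$ affine. By Carath\'eodory's theorem, $w^*=\sum_{p=0}^{l_i}\theta_p\sigma_p(x^*)$ is a convex combination of vertices, where $\sigma_p(x)=A_{J_p}^{-1}b_{J_p}(x)$ for bases $J_p$. Define
\begin{align*}
P&=\{x:A\sigma_p(x)\le b(x)\text{ for all }p\},\\
h(x)&=\pi_i(x)-\alpha_i\pi_i\Bigl(z^*,\sum_p\theta_p\sigma_p(x),x_{-i}\Bigr)-\beta_i.
\end{align*}
Then $x^*\in P$ and $h(x^*)>\eps$. No $x\in W\cap P$ with $h(x)>0$ is an $(\alpha,\beta)$-NE. We give $x^*$ the label $(i,z^*,J_0,\dots,J_{l_i})$. There are finitely many labels, and the label determines $P$.

Let $\eps>0$. For each label, $h$ is uniformly continuous in $(\theta,x)$ on the product of the simplex and $\hat W$. Hence there is $\rho>0$, independent of the iteration, such that $h(x)>0$ for all $x\in\hat W$ with $\norm{x-x^*}_\infty\le\rho$. For each inequality $a^\top x\le a_0$ that defines the polyhedron $P\cap\{x:\norm{x-x^*}_\infty\le\rho\}$, create a child with the constraint $a^\top x>a_0$. Every $(\alpha,\beta)$-NE of the node lies in a child. If a descendant rejects a profile $x'$ with the same label, then $x'\in P$, and so $\norm{x'-x^*}_\infty>\rho$. Since $\hat W$ is bounded, each label occurs finitely often on any path from the root.

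Let $\eps=0$ and let the costs be affine. Choose $w^*$ to be a vertex and take all $J_p$ equal. Then $h$ is affine and is determined by the label. Create one child for the strict reversal of each inequality of $P$, and one child with the constraint $h(x)\le0$. Again no equilibrium is lost. Any profile rejected with the same label lies in $P$ and has $h>0$. So no label occurs twice on a path.

In both cases, the tree is finitely branching and has no infinite path. Hence it is finite. Correctness follows as in Theorem~\ref{thm:correct}.
\end{proof}

\section{Best-Approximate Nash Equilibria}

The models in Theorem~\ref{thm:main} do not depend on $\beta$, which enters the node problems only through $\eta_i(x)$. All cuts can thus be kept when $\beta$ changes. Consider the best additive shift
\[
b^*(\alpha,\beta)=\inf_{x\in W}\max_{i\in N}\bigl(\pi_i(x)-\alpha_i\Phi_i(x_{-i})-\beta_i\bigr).
\]
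It is finite because the costs are bounded on compact sets.

\begin{corollary}\label{cor:best}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[label=(\roman*)]
\item For every $\tau>0$, bisection computes $b^*$ up to an error of $\tau$. The bounds of Theorem~\ref{thm:main} with $\eps=\tau/4$ hold for the total number of cuts over all bisection steps.
\item If $b^*\ne0$, then finitely many runs of the method find an $(\alpha,\beta)$-NE or prove that none exists. For every $\alpha$, this covers all $\beta$ outside a Lebesgue null set.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) A run with $\beta+b$ in place of $\beta$ proves $b^*\le b+\eps$ or $b^*\ge b$. Taking $b$ as the midpoint, we replace an enclosing interval of length $\ell$ by one of length at most $\ell/2+\tau/4$. The length therefore eventually falls below $\tau$. The proof of Lemma~\ref{lem:count} remains valid when the two cuts are added in different runs.

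(ii) For $k=1,2,\dots$, run the method with $\eps=2^{-k}$, once for $\beta$ and once for $\beta-\eps$. Stop if the first run proves non-existence or if the second run returns a profile, which is then an $(\alpha,\beta)$-NE. The former happens if $b^*>\eps$, and the latter if $b^*<-\eps$. Finally, $b^*$ is continuous in $\beta$ and satisfies $b^*(\alpha,\beta+s)=b^*(\alpha,\beta)-s$. Its zero set is thus closed and meets each line with direction $(1,\dots,1)$ exactly once, so it is a null set.
\end{proof}

A search over multiplicative factors $\alpha\le\bar\alpha$ can also keep all cuts, provided the models are built with $\gamma_i=\eps/(2\bar\alpha_i)$.

\section{Limits of Finite Termination}

We now show that the exponents, the tolerance, and the convexity hypothesis in Theorem~\ref{thm:main} are all needed. The examples have two players, and player~2 has cost~$0$. The first and the third proof use resisting oracles in the sense of \citet{NY}.

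\subsection{The Number of Cuts}

A \emph{best-response query} at $x\in W$ returns a best response $y$ of player~1. It also returns the function $\pi_1(y',\cdot)$ for all $y'$ in some neighborhood of $y$. Given the constants $L_1$ or $H_1$, the rules behind the first two bounds of Theorem~\ref{thm:main} need only such queries and the costs on $\hat W$.

\begin{theorem}\label{thm:lower}
For every $l\ge1$, there is $c_l>0$ such that the following holds for all small $\eps>0$. Consider a deterministic method that knows the constraints and the costs on $\hat W$, and that otherwise accesses $\pi_1$ only by best-response queries. Suppose it always returns a $(1,\eps)$-NE or correctly reports that no exact equilibrium exists. Then, on games with affine constraints, $|Z_1|=2$, and $l_1=l$, its worst-case number of queries is at least
\begin{enumerate}[label=(\roman*)]
\item $c_l\,\eps^{-l}$ if $\pi_1$ is $1$-Lipschitz in $w$;
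\item $c_l\,\eps^{-l/2}$ if $\nabla_w\pi_1$ is $1$-Lipschitz in $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Player~1 chooses $(z,w)\in\{0,1\}\times[0,1]^l$ without further constraints. Player~2 chooses $x\in[0,1]^l$ and has the constraint $z\le0$. Thus $z=0$ on $\hat W$.

Split $[0,1]^l$ into $k^l$ equal blocks, and each block into $3^l$ equal cubes $C_a$. Choose smooth functions $u_a$ and $v_a$ with values in $[0,1]$ as follows. The $u_a$ are scaled translates of one fixed function, and $u_a$ has maximum~$1$ and support in the interior of $C_a$. The function $v_a$ equals~$1$ on $C_a$ and vanishes outside the concentric cube of twice the side length. For a set $S$ of cubes, let
\[
\pi_1(z,w,x)=1-2\eps z\sum_{a\in S}u_a(w)v_a(x).
\]
The first and second derivatives in $w$ are $O(\eps k)$ and $O(\eps k^2)$, respectively. So we can take $k$ of order $\eps^{-1}$ in (i) and of order $\eps^{-1/2}$ in (ii).

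Run the method on the game in which $S$ contains all cubes. There $\Phi_1=1-2\eps$ and $\pi_1=1$ on $W$, so the method must report non-existence. Each best response has $w$ in the interior of one cube, and we reveal the cost only for $w$ in that cube. If there are fewer than $k^l$ queries, some block contains no answer. Remove its cubes from $S$. This does not lower the cost of any strategy and does not change the revealed information, so all answers remain correct. But now $z=0$, together with the center of the block as $x$, is an exact equilibrium. The method errs on this game.
\end{proof}

\subsection{The Tolerance}

For a family of games indexed by a compact metric space, call a method \emph{Borel} if, for every $k$, the games on which it reports existence within $k$ steps form a Borel set. This holds if each step is a Borel function of the game and of the earlier results. Such steps include evaluating derivatives, comparing real numbers, and globally solving continuous problems over compact sets with lexicographic tie-breaking.

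\begin{theorem}\label{thm:borel}
Fix $\alpha\in[1,\infty)^2$ and $\beta\in[0,\infty)^2$. There is a compact family of games with linear costs and $C^\infty$ constraints that satisfy (C), in which the games having an $(\alpha,\beta)$-NE form a non-Borel set. Hence no Borel method decides existence in finitely many steps for all of these games.
\end{theorem}

\begin{proof}
A \emph{tree} is a set of finite sequences of natural numbers that is closed under taking initial segments. The trees form a compact metrizable space in the product topology. The trees with an infinite branch form a complete analytic set, which is therefore not Borel \citep[Theorem~27.1]{Kechris}.

Choose a nonempty open interval $I_s$ for each finite sequence $s$, with $I_\emptyset=(0,1)$, such that the intervals of the one-term extensions of $s$ are pairwise disjoint and have their closures in $I_s$. Let $u_s\ge0$ be smooth and positive exactly on $I_s$. Let $q$ be smooth and convex, zero on $(-\infty,0]$, and positive elsewhere. Writing $|s|$ for the length of $s$, we define for each tree $T$
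\[
g_T(w,x)=\sum_{s\in T}a_s\,u_s(x)\,q\bigl(1-2^{-|s|}-w\bigr).
\]
To choose the weights $a_s>0$, enumerate all finite sequences and make the $C^k$-norm of the $k$th term on $[-k,k]^2$ at most $2^{-k}$. Then $g_T$ is smooth and convex in $w$, and the map $T\mapsto g_T$ is continuous into $C^\infty(\R^2)$.

Player~1 minimizes $w\in[0,\alpha_1+\beta_1]$ subject to $g_T(w,x)\le0$. Player~2 chooses $x\in[0,1]$ and has the constraint $w\ge\alpha_1+\beta_1$. Then $W=\{\alpha_1+\beta_1\}\times[0,1]$ and
\[
\Phi_1(x)=\sup\bigl(\{0\}\cup\{1-2^{-|s|}:s\in T,\ x\in I_s\}\bigr).
\]
A profile in $W$ is an $(\alpha,\beta)$-NE if and only if $\Phi_1(x)\ge1$. This means that $x\in I_s$ for arbitrarily long $s\in T$. By disjointness, these sequences form an infinite branch of $T$. Conversely, the nested intervals along an infinite branch have a common point. So an $(\alpha,\beta)$-NE exists if and only if $T$ has an infinite branch.

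A Borel method that always terminates accepts a countable union of Borel sets, so it cannot be correct on this family.
\end{proof}

In particular, analyticity cannot be weakened to $C^\infty$ in Theorem~\ref{thm:exact}(a).

\subsection{Nonconvex Coupling Constraints}

For a $1$-Lipschitz function $g\colon\R^2\to[0,\infty)$, let $G_g$ be the following game. Player~1 chooses $(z,w)\in\{0,1\}\times[0,1]$ with $z\,g(w,x)\le0$ at cost $1-z$. Player~2 chooses $x\in[0,1]$ and has the constraint $z\le0$. Call $[0,1]\times\{x\}$ the \emph{column} of $x$. If $g$ has no zero in some column, then $G_g$ has an exact equilibrium. Otherwise, $G_g$ has no $(\alpha,\beta)$-NE for any $\alpha$ and any $\beta$ with $\beta_1<1$.

An \emph{optimization query} consists of a compact set $S\subset(\R^2\times\R)^k\times\R^p$ and a continuous objective on $S$, where $k$ and $p$ are arbitrary. Its feasible solutions are the points $(a_1,v_1,\dots,a_k,v_k,\omega)\in S$ with $v_j=g(a_j)$ for all $j$. The answer is some optimal solution, or the statement that the problem is infeasible. Best-response problems are of this form, and so are node problems with the cuts of Lemma~\ref{lem:open}.

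\begin{theorem}\label{thm:oracle}
No deterministic method that accesses $g$ only by optimization queries can, for every $g$ and all correct answers, terminate and tell which of the two cases holds for $G_g$.
\end{theorem}

\begin{proof}
Let $\mathcal G_0$ be the set of nonnegative $1$-Lipschitz functions with a zero in every column. By the Arzel\`a--Ascoli theorem, it is compact under locally uniform convergence.

We answer query $t$ as follows. If it is infeasible for all $g\in\mathcal G_{t-1}$, we say so and put $\mathcal G_t=\mathcal G_{t-1}$. Otherwise, we minimize the objective jointly over $g\in\mathcal G_{t-1}$ and the feasible solutions for $g$. The minimum exists by compactness, and we return a minimizing solution. We say that its points $a_j$ are \emph{pinned} to the values $v_j$, and we let $\mathcal G_t$ consist of the members of $\mathcal G_{t-1}$ with these values. The sets $\mathcal G_t$ are nonempty, compact, and nested. The first $t$ answers are correct for every member of $\mathcal G_t$.

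If the method never stops, it fails on any $g\in\bigcap_t\mathcal G_t$. So suppose it stops after $T$ queries, each with at most $k$ points. With $v_a$ denoting the value at a pinned point $a$, let
\[
g_0(\cdot)=\max\Bigl\{0,\ \max_{a\text{ pinned}}\bigl(v_a-\norm{\cdot-a}\bigr)\Bigr\}.
\]
This function lies below every member of $\mathcal G_T$ and takes the pinned values. Hence $g_0\in\mathcal G_T$.

The zero set of $g_0$ in $[0,1]^2$ is the complement of finitely many open discs. It meets every column, so it is infinite. Only finitely many points lie on two of the bounding circles, or on one circle and the boundary of the square. Near any other zero, the zero set has interior points. It therefore contains a rectangle $J\times I$ with sides of positive length. Choose $x_0$ and $\tau>0$ such that $[x_0-2\tau,x_0+2\tau]\subseteq I$, such that $2k\tau<|J|$, and such that no pinned point is within distance $\tau$ of the line $x=x_0$. Put
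\[
g_1(w,x)=\max\{g_0(w,x),\ \tau-|x-x_0|\}.
\]
This function is $1$-Lipschitz, takes the pinned values, and has no zero in the column of $x_0$.

We claim that all answers are correct for $g_1$. The returned solutions are feasible for $g_1$. Suppose that some query $t$ has a feasible solution for $g_1$ that is better than the returned one, or that contradicts the answer ``infeasible''. Let $A$ be the set of its at most $k$ points, and put
\[
g_2(\cdot)=\max\Bigl\{g_0(\cdot),\ \max_{a\in A}\bigl(g_1(a)-\norm{\cdot-a}\bigr)\Bigr\}.
\]
Then $g_2$ is $1$-Lipschitz and $g_0\le g_2\le g_1$. It agrees with $g_1$ on $A$ and at the pinned points. A point $a\in A$ with $g_1(a)=g_0(a)$ does not raise $g_0$. Every other point of $A$ lies within distance $\tau$ of the line $x=x_0$ and raises $g_0$ only in a disc of radius at most $\tau$. Thus only columns with $|x-x_0|\le2\tau$ are affected. In each of them, the discs cover a length of at most $2k\tau<|J|$, so a zero remains. Hence $g_2\in\mathcal G_T\subseteq\mathcal G_{t-1}$, and the supposed solution is feasible for $g_2$. This contradicts the choice of answer $t$.

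The method therefore gives the same output for $g_0$ and $g_1$, although they belong to different cases.
\end{proof}

\begin{remark}
Without Assumption~\ref{ass}, a weaker guarantee remains. Let $\eps,\delta>0$, and use point models with the relaxed constraints $g_i(y^*,x_{-i})\le\delta$. Take as label $z^*$ and the cell of $w^*$, with cells so small that $\pi_i$ varies by at most $\gamma_i$ and each $g_{i,j}$ by at most $\delta$ on them. Then \eqref{eq:label} holds, and the method terminates. It returns an $(\alpha,\beta+\eps)$-NE or proves that no profile satisfies the $(\alpha,\beta)$-condition against all deviations with $g_i\le\delta$.
\end{remark}

\section{Conclusion}

If each player's constraints are convex in her own continuous variables, B\&C terminates finitely up to an arbitrarily small cost tolerance, whatever the coupling between the players. The tolerance can be removed for linear-quadratic, convex analytic, and polynomial data, but not for general smooth data. The convexity hypothesis cannot be removed either.

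Two questions remain. We do not know whether an exact finite method exists for analytic data that are neither convex nor polynomial. Moreover, we have not implemented the method, and its efficiency in floating-point arithmetic, where the sign of the node value must be resolved, is untested.

\end{document}
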